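# Sharp finiteness tests for the normalization of non-deterministic λ-terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagani, Tasson and Vaux characterized strong normalization by finiteness tests on the Taylor expansion, under sufficient conditions on the tests. We determine exactly which tests are passed by all strongly normalizing terms, and obtain the least finiteness structure characterizing strong normalization. For tests that constrain bag sizes along each branch, we give a necessary and sufficient condition for the full equivalence. Explicit tests of this kind also characterize weak, head and hereditary head normalization. The proofs use neither types nor reducibility.

## 1. Introduction

### Setting

We use the calculi of [PTV]. Terms are given by $M::=x\mid\lambda x.M\mid MM\mid M+M$. The sum is associative and commutative, and
$$\lambda x.(M+N)=\lambda x.M+\lambda x.N,\qquad (M+N)P=MP+NP.$$
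We write SN for "strongly β-normalizing".

The set $\Delta$ of resource terms is given by $t::=x\mid\lambda x.t\mid\langle t\rangle b$, where the *bag* $b$ is a finite multiset of resource terms. The size $|t|$ counts variable occurrences, abstractions and applications. The height is that of the syntax tree. The Taylor support is defined by
$$\mathcal T(x)=\{x\},\qquad \mathcal T(\lambda x.M)=\lambda x.\mathcal T(M),\qquad \mathcal T(M+N)=\mathcal T(M)\cup\mathcal T(N),$$
$$\mathcal T(MN)=\{\langle t\rangle[u_1,\dots,u_n] : n\ge0,\ t\in\mathcal T(M),\ u_j\in\mathcal T(N)\}.$$

If $x$ has exactly $n$ free occurrences in $t$, then $t\{\vec u/x\}$ denotes any term obtained by substituting $u_1,\dots,u_n$ bijectively for them. A step $s\to s'$ replaces a subterm $\langle\lambda x.t\rangle[\vec u]$ by some $t\{\vec u/x\}$. For $a\subseteq\Delta$, let ${\uparrow}a$ be the set of terms that reduce to an element of $a$, and ${\downarrow}a$ the set of reducts of elements of $a$.

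A *test* is a set $a\subseteq\Delta$. A term $M$ *passes* $a$ if $\mathcal T(M)\cap{\uparrow}a$ is finite. A family $\mathfrak T$ of tests induces the finiteness structure
$$({\uparrow}\mathfrak T)^\perp=\{X\subseteq\Delta : X\cap{\uparrow}a\text{ is finite for all }a\in\mathfrak T\}.$$
A test is *sound* if every SN term passes it. A test or family *characterizes* a property if exactly the terms with that property pass it.

### Previous results

Following [PTV], a set of resource terms is *dispersed* if, for each $h$ and each finite set $V$ of variables, it has finitely many elements of height at most $h$ with free variables in $V$. Let $\mathrm{Lin}$ be the set of resource terms whose bags are all singletons.

* Ehrhard [E] proved that terms typable in System F pass all singleton tests.
* Pagani, Tasson and Vaux [PTV] proved that tests with bounded bag sizes are sound. More generally, so are the members of any family of dispersed sets that is *hereditary* (closed under subsets and immediate-subterm projections) and *expandable* (closed under application to $[x]$). Conversely, every term passing $\mathrm{Lin}$ is SN. To my knowledge these are the best previous conditions in both directions.
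* Vaux [V] proved that normalizable terms, and more generally "hereditarily determinable" terms, pass $\{t\}$ for every normal $t$. This extends the result of [ER] for pure terms. He also suggested adapting [PTV] to characterize hereditary head normalization [V, §1.3].
* Olimpieri [O], and Cerda and Vaux Auclair [CV1], characterize normalization properties of sum-free terms by the *existence* of suitable approximants, rather than by finiteness.
* Tsukada, Asada and Ong [TAO] describe the normal form of the non-deterministic Taylor expansion when infinite coefficients are allowed.

### New results

Let $\Delta_{\rm SN}=\bigcup\{\mathcal T(N):N\text{ is SN}\}$.

**Theorem A (all sound tests).** For any test $a$, the following are equivalent:

1. $a$ is sound;
2. $a\cap\mathcal T(N)$ is finite for every SN term $N$;
3. $a\cap\Delta_{\rm SN}$ is dispersed.

The family of all sound tests characterizes SN. It induces
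$$\mathfrak F_0=\{X\subseteq\Delta: X\setminus\mathcal T(N)\text{ is finite for some SN term }N\},$$
which is the least finiteness structure containing the supports of all SN terms.

In particular, heredity and expandability are unnecessary. The gain is strict. Consider
$$X=\{\langle\langle x\rangle[x^n]\rangle[\lambda y_1\dots y_n.x]:n\ge1\},$$
where $[x^n]$ contains $n$ copies of $x$. This set is dispersed, hence sound. A member of a hereditary dispersed family meets $X$ finitely, since otherwise its function parts would not be dispersed. As $X$ consists of normal terms, it belongs to every finiteness structure supplied by the soundness theorem of [PTV]. It does not belong to $\mathfrak F_0$, because its heights are unbounded.

The second theorem needs some definitions. A *skeleton* is a resource term whose bags are all empty. We number its bags from the root. Every resource term is uniquely $t=e(b_1,\dots,b_m)$, obtained by filling the bags of a skeleton $e=\mathrm{sk}(t)$.

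A *path* is a sequence $p=(e_1,i_1)\cdots(e_n,i_n)$, where $i_j$ designates a bag of the skeleton $e_j$. The term $p[t]$ is obtained by nesting: $e_{j+1}$ goes in bag $i_j$ of $e_j$, and $t$ goes in the last designated bag. Variables may be captured.

A *policy* $\pi$ assigns a nonempty set $\pi(p[e])\subseteq\mathbb N^m$ to each term $p[e]$, where $e$ is a skeleton with $m$ bags. The term $e(b_1,\dots,b_m)$ *obeys $\pi$ at $p$* if

* $(\#b_1,\dots,\#b_m)\in\pi(p[e])$, and
* each element of each $b_i$ obeys $\pi$ at $p(e,i)$.

The test $\Delta_\pi$ consists of the terms that obey $\pi$ at the empty path. Thus the permitted bag sizes may depend arbitrarily on the branch leading to them.

The empty path is *open*. The path $p(e,i)$ is open if $p$ is open and some vector of $\pi(p[e])$ has nonzero $i$-th coordinate.

A pair $(e,i)$ is *essential* in either of two cases:

* $e$ is normal;
* $e$ has exactly one redex $\langle\lambda y.e'\rangle[\,]$, the variable $y$ is not free in $e'$, and $i$ designates the bag of this redex.

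A path is essential if all its pairs are.

**Theorem B (exact criterion).** The test $\Delta_\pi$ characterizes SN if and only if both of the following hold:

* **(F)** $\pi(p[e])$ is finite for every open path $p$ and every skeleton $e$;
* **(E)** every essential path is open.

Three consequences follow.

* A family characterizes SN whenever all its members satisfy A(3) and one of them contains such a $\Delta_\pi$. Taking bounded tests and $\Delta_\pi=\mathrm{Lin}$ gives the main theorem of [PTV].
* For nonempty $K\subseteq\mathbb N$, the test "all bag sizes lie in $K$" characterizes SN exactly when $K$ is finite and $K\ne\{0\}$.
* Among policy tests closed under deleting bag elements, there is a least one characterizing SN, namely $\{p[e]:p\text{ essential},\ e\text{ a skeleton}\}$. Its policy allows the zero vector and the unit vectors of essential pairs. It is least because, when $p$ is open, $p[e]$ can be padded with variables to an element of $\Delta_\pi$.

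Next, call a term *$0$-normal* if it is a sum of head normal forms. Call it *$(d+1)$-normal* if it is a sum of head normal forms whose arguments are $d$-normal, and *$\infty$-normal* if it is β-normal.

Let $W_0$ be the set of skeletons. For $1\le d\le\infty$, with $\infty-1=\infty$, define inductively
$$W_d=\{\text{non-normal skeletons}\}\cup\{e([u_1],\dots,[u_m]):e\text{ a normal skeleton},\ u_i\in W_{d-1}\}.$$

**Theorem C (other normalization properties).** For $0\le d\le\infty$, a term passes $W_d$ if and only if it β-reduces to a $d$-normal term. Hence:

* $W_0$ characterizes head normalization;
* $W_\infty$ characterizes weak normalization;
* $\{W_d:d\in\mathbb N\}$ characterizes hereditary head normalization.

The last item gives, for finite non-deterministic terms, the characterization suggested in [V]. The cones ${\uparrow}a$ are those of [PTV]: no strategy is imposed on resource reduction.

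Finally, Theorem D in Section 7 identifies the terms whose supports lie in Ehrhard's original structure, and those whose Taylor expansion normalizes by finite sums.

Theorem A covers arbitrary tests. The exact criterion of Theorem B is claimed only for policy tests.

## 2. Counting resource reductions

### Conventions

Every term is uniquely a nonempty finite sum of *simple* terms $S::=x\mid\lambda x.S\mid SQ$, where $Q$ is a term. We write $S\in M$ when $S$ is a summand of $M$. A simple term has the form $e(Q_1,\dots,Q_m)$, with skeleton $e=\mathrm{sk}(S)$ and *arguments* $Q_i$. Bound variables are chosen fresh, and all notions are invariant under renaming them.

A β-step contracts one redex in this representation and redistributes sums. Each such step is a step of [PTV], and each step of [PTV] is a nonempty sequence of such steps. So the two conventions have the same reducts and the same SN terms.

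Reduction is finitely branching, so an SN term $M$ has a maximal reduction length $\nu(M)$. A sum is SN exactly when its summands are. Because sums are nonempty, $\to_\beta^+$ is compatible with the constructors and with substitution $-[Q/x]$. Moreover, $Q\to_\beta Q'$ implies $P[Q/x]\to_\beta^*P[Q'/x]$, with at least one step if $x$ is free in $P$.

We use spine reduction (cf. [BKKS]). For contexts $E::=\square\mid\lambda x.E\mid ER$, put
$$E[(\lambda x.P)Q]\to_{\rm sp}E[U]\qquad(P\text{ simple},\ U\in P[Q/x]).$$
A simple term has no spine step exactly when its skeleton is normal, that is, when it is a head normal form (hnf) $\lambda\vec x.y\vec R$. Otherwise we write
$$S=\lambda\vec x.(\lambda y.P)Q\vec R,\qquad H(S)=\lambda\vec x.P[Q/y]\vec R.\tag{1}$$
Then $S\to_{\rm sp}U$ for every $U\in H(S)$.

**Lemma 1.** If $S\to_{\rm sp}S'$ and $s'\in\mathcal T(S')$, then $s\to s'$ for some $s\in\mathcal T(S)$.

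*Proof.* By induction on $P$, every element of $\mathcal T(P[Q/x])$ has the form $t\{\vec u/x\}$ with $t\in\mathcal T(P)$ and $u_j\in\mathcal T(Q)$. The hole of $E$ is not inside an argument, so it corresponds to exactly one subterm of $s'$. Write that subterm as $t\{\vec u/x\}$ and replace it by $\langle\lambda x.t\rangle[\vec u]$. ∎

### A derivation system

The following is a step-counting version of the "mashup" relation of [KV, CV2]. For a sum, $M\rhd_kt$ means that $S\rhd_kt$ for some $S\in M$.

* **(var)** $x\rhd_0x$.
* **(abs)** If $S\rhd_kt$, then $\lambda x.S\rhd_k\lambda x.t$.
* **(app)** If $S\rhd_kt$ and $Q\rhd_{k_j}u_j$ for $1\le j\le n$, where $n\geq 0$, then $SQ\rhd_{k+\sum k_j}\langle t\rangle[\vec u]$.
* **(β)** If $P[Q/x]\vec R\rhd_kt$, then $(\lambda x.P)Q\vec R\rhd_{k+1}t$.

By linearity, the rules remain valid when $S$ or $P$ is a sum.

**Lemma 2.** Suppose $M\rhd_kt$, the variable $x$ has $n$ free occurrences in $t$, and $Q\rhd_{k_j}u_j$ for $1\le j\le n$. Then $M[Q/x]\rhd_{k+\sum k_j}t\{\vec u/x\}$.

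*Proof.* Induct on the derivation. In (var), either the variable is $x$ and $n=1$, or it is another variable and $n=0$. Both cases are immediate. In (abs) and (app), distribute the $u_j$ among the premises according to the occurrences they replace. In (β), use $P[R/y][Q/x]=P[Q/x][R[Q/x]/y]$. ∎

**Lemma 3.** $M\rhd_kt$ if and only if some $s\in\mathcal T(M)$ reduces to $t$ in exactly $k$ steps.

*Proof.* The forward implication follows by induction on the derivation, using Lemma 1 for (β).

Conversely, $s\in\mathcal T(M)$ gives $M\rhd_0s$. It therefore suffices to show that $S\rhd_kt\to t'$ implies $S\rhd_{k+1}t'$. Induct on the derivation. The induction hypothesis applies to a premise unless the last rule is (app) and the step is at the root. That case is the following claim:

> If $S_0\rhd_l\lambda x.t_0$ and $Q\rhd_{k_j}u_j$, then $S_0Q\rhd_{l+\sum k_j+1}t_0\{\vec u/x\}$, whenever this substitution is defined.

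Induct on the derivation for $S_0$. If it ends with (abs), apply Lemma 2 and then (β). Otherwise $S_0=(\lambda y.P)Q'\vec R$, and $U\rhd_{l-1}\lambda x.t_0$ for some $U\in P[Q'/y]\vec R$. Apply the induction hypothesis to $U$. Since $UQ\in P[Q'/y]\vec RQ$, rule (β) concludes. ∎

**Lemma 4.** $M$ passes $a$ if and only if $\{|t|+k:t\in a,\ M\rhd_kt\}$ is bounded.

*Proof.* A step $s\to s'$ consuming a bag of size $n$ satisfies $|s|=|s'|+n+2$ and $n\le|s'|$. Hence $s\to^kt$ implies
$$|t|+k\le|s|\le2^k(|t|+2).$$
There are finitely many resource terms of bounded size with free variables among those of $M$. Apply Lemma 3. ∎

**Lemma 5.** Let $S=e(Q_1,\dots,Q_m)$.

(a) $S\rhd_kt$ if and only if one of the following holds:

* $S\to_{\rm sp}S'\rhd_{k-1}t$ for some $S'$;
* $t=e(b_1,\dots,b_m)$, with $Q_i\rhd_{k_u}u$ for each occurrence $u$ of an element of $b_i$, and $k=\sum_u k_u$.

(b) Suppose $S$ has the form (1) and $S\rhd_kt$. Then either $H(S)\rhd_{k-1}t$, or $t$ consists of $\lambda\vec x$ followed by a redex $\langle\lambda y.t_0\rangle b$ applied to one bag for each $R_i$. In the latter case, if $t$ is a skeleton, then $P\rhd_kt_0$.

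*Proof.* Follow the derivation from its conclusion, through the premise of (abs) and the function premise of (app). If (var) is reached without meeting (β), we get the second alternative of (a). Otherwise, delete the first (β) met and reapply the traversed rules to the summand used in its premise. This gives the first alternative. The converse of (a) follows from Lemmas 1 and 3 and the rules.

For (b), a rule (β) met before passing the binder $\lambda y$ must contract the head redex, giving $H(S)\rhd_{k-1}t$. If none is met, $t$ has the stated form. ∎

## 3. Policy tests and walks

A *move* from $S=e(Q_1,\dots,Q_m)$ is either a spine step or a *descent*, labelled $(e,i)$, to a summand of $Q_i$. Each simple term has finitely many moves.

A *walk from $M$* is a sequence of moves starting at a summand of $M$. The descent labels of a finite walk form a path. A walk is a *$\pi$-walk* if the paths of all its finite prefixes are open.

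**Proposition 6.**

1. If $M$ passes $\Delta_\pi$, there is no infinite $\pi$-walk from $M$. Moreover, $\pi(p[\mathrm{sk}(S)])$ is finite whenever a $\pi$-walk from $M$ with path $p$ ends at $S$.
2. If (F) holds and there is no infinite $\pi$-walk from $M$, then $M$ passes $\Delta_\pi$.

*Proof.* For all $p$ and $S=e(\vec Q)$, every vector of $\pi(p[e])$ is realized by an element of $\mathcal T(S)$ obeying $\pi$ at $p$. To see this, induct on $S$ and fill bag $i$ with copies of an element of $\mathcal T(Q_i)$ obeying $\pi$ at $p(e,i)$. One exists by induction, since policies take nonempty values. Call these terms *fillers*. They are derived with $k=0$.

Define
$$\mu(p,S)=\sup\{|t|+k:S\rhd_kt,\ t\text{ obeys }\pi\text{ at }p\}\in\mathbb N\cup\{\infty\}.$$
The set is nonempty, as it includes the sizes of the fillers. By Lemma 4, $M$ passes $\Delta_\pi$ exactly when $\mu(\varepsilon,S)<\infty$ for all $S\in M$, where $\varepsilon$ is the empty path.

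(1) Each move of a $\pi$-walk, from $(p,S)$ to $(p',S')$, satisfies
$$\mu(p,S)\ge\mu(p',S')+1.$$
For a spine step, this is Lemma 5(a). For a descent labelled $(e,i)$, let $S'\rhd_ku$ with $u$ obeying $\pi$ at $p'$. Choose a vector of $\pi(p[e])$ with nonzero $i$-th coordinate. Put $u$ in bag $i$ and fillers in all remaining places. The resulting $t$ obeys $\pi$ at $p$, and satisfies $S\rhd_kt$ and $|t|>|u|$.

So $\mu$ is finite and strictly decreasing along every $\pi$-walk from $M$. If $\pi(p[\mathrm{sk}(S)])$ were infinite, the fillers alone would give $\mu(p,S)=\infty$.

(2) Use well-founded induction on the pairs $(p,S)$ reached by $\pi$-walks. Let $\mu'$ be the maximum of $\mu$ over the finitely many successors of $(p,S)$, or $0$ if there are none. Let $e=\mathrm{sk}(S)$. By (F), some $n$ bounds the coordinate sums of the vectors in $\pi(p[e])$. Lemma 5(a) gives
$$\mu(p,S)\le\max(1+\mu',\ |e|+n\mu')<\infty.\qquad∎$$

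## 4. Proof of Theorem B

**Lemma 7.** The following are equivalent:

1. $M$ is SN;
2. there is no infinite walk from $M$;
3. there is no infinite walk from $M$ all of whose descents are essential.

*Proof.* (1)⇒(2). A spine step decreases $\nu$. A descent does not increase $\nu$ and decreases the size.

(2)⇒(3) is trivial.

(3)⇒(1). We first check that the fundamental lemma of perpetuality [RSSX] holds with sums:

> (∗) If $S$ has the form (1), and $Q$ and $H(S)$ are SN, then $S$ is SN.

Since $H(S)$ is SN, so are $P$ and the $R_i$. Induct on $\nu(P)+\nu(Q)+\sum\nu(R_i)$. A one-step reduct of $S$ is either $H(S)$ or the result of a step in $P$, $Q$ or some $R_i$. In the latter case, each summand $S'=\lambda\vec x.(\lambda y.P')Q'\vec R'$ of the reduct has smaller measure. Also $Q'$ is SN, and $H(S')$ is a subsum of a reduct of $H(S)$, hence SN. So each $S'$ is SN, proving (∗).

Now use well-founded induction along walks with essential descents. Let $S$ be reached by such a walk, and assume that every term reached from $S$ by a nonempty such walk is SN.

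If $S$ is an hnf, all its descents are essential. Its arguments are therefore SN, and so is $S$.

Otherwise $S$ has the form (1), and $H(S)$ is SN. By (∗), it remains to show that $Q$ is SN. If $y$ is free in $P$, this follows because $H(S)$ is SN.

Suppose $y$ is not free in $P$. Spine steps of $P$ induce spine steps of $S$, so they terminate. Thus
$$S\to_{\rm sp}^*\lambda\vec x.(\lambda y.P')Q\vec R$$
for an hnf $P'$ in which $y$ is not free. The descents from this term into $Q$ are essential, so $Q$ is SN. ∎

**Sufficiency of (F) and (E).** An SN term has no infinite walk, so it passes $\Delta_\pi$ by Proposition 6(2). By (E), every walk with essential descents is a $\pi$-walk. Hence a term passing $\Delta_\pi$ is SN, by Proposition 6(1) and Lemma 7.

**Necessity.** Fix a fresh variable $z$, never bound. Consider two classes of sum-free terms:
$$B::=x\mid\lambda x.B\mid Bz,\qquad C::=x\mid\lambda x.C\mid Cz\mid BC.$$
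A step takes a term of either class to a smaller term of the same class. Indeed, either the argument of the redex is $z$, or the redex is $(\lambda x.B)C$, where $x$ can occur only as the head variable of $B$. So all these terms are SN.

For a skeleton $e$, put $\hat e=e(z,\dots,z)$. For a path $p$ and a term $N$, build $\hat p[N]$ by nesting as for $p[\,\cdot\,]$, using $z$ for every undesignated argument.

*Suppose (F) fails at $p$ and $e$.* The term $\hat p[\hat e]$ is of class $C$, hence SN. Descending along $p$ is a $\pi$-walk ending at $\hat e$. By Proposition 6(1), this SN term fails $\Delta_\pi$.

*Suppose (F) holds but some essential path $p=(e_1,i_1)\cdots(e_n,i_n)$ is not open.* Let $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $M_0=\hat p[\Omega]$. This term is not SN. Let $M_1,\dots,M_n=\Omega$ be its successive designated arguments.

Since $(e_j,i_j)$ is essential, a move from $M_{j-1}$ is one of the following:

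* the descent to $M_j$ labelled $(e_j,i_j)$;
* a descent to $z$;
* the contraction of the unique spine redex, which erases $M_j$ and leaves a term of class $B$.

The last two lead to SN terms. By Lemma 7, every infinite walk from $M_0$ therefore begins by descending along all of $p$, and is not a $\pi$-walk. By Proposition 6(2), the non-SN term $M_0$ passes $\Delta_\pi$. ∎

## 5. Proof of Theorem A

**Lemma 8.** If $M$ is SN, there is a constant $c$ such that $M\rhd_kt$ implies
$$\mathrm{height}(t)\le c,\qquad k\le c|t|,\qquad t\in\Delta_{\rm SN}.$$

*Proof.* For the inequalities, use well-founded induction on moves (Lemma 7). Suppose $c'$ works for all successors of $S$, and put $e=\mathrm{sk}(S)$. In the first alternative of Lemma 5(a), the height of $t$ is at most $c'$ and $k\le c'|t|+1$. In the second, the height is at most $|e|+c'$ and $k\le c'\sum_u|u|\le c'|t|$. So $c'+|e|$ works for $S$.

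For the last assertion, we show by induction on $S\rhd_kt$ that some term $N$ satisfies
$$t\in\mathcal T(N)\subseteq{\downarrow}\mathcal T(S).$$

* For (var), take the variable.
* For (abs), abstract the term given by the premise.
* For (β), keep the term given by the premise and use Lemma 1.
* For (app), with argument $Q$, let the premises give $N_0$ for the function and $N_1,\dots,N_n$ for the bag elements. Take $N_0(Q+N_1+\dots+N_n)$.

For this $N$,
$$\mathcal T(N)\cap{\uparrow}\mathrm{Lin}\subseteq{\downarrow}\big(\mathcal T(M)\cap{\uparrow}\mathrm{Lin}\big).$$
The right side is finite, by Theorem B and because each resource term has finitely many reducts. By Theorem B again, $N$ is SN. ∎

**(1)⇒(2).** This holds because $a\subseteq{\uparrow}a$.

**(2)⇒(3).** Let $\tau(t)$ be obtained from $t$ by hereditarily forgetting multiplicities, so that bags become sets. Induction on $t$ shows that membership of $t$ in any $\mathcal T(N)$ depends only on $\tau(t)$. Induction on $h$ shows that, for each finite $V$, the map $\tau$ takes finitely many values on terms of height at most $h$ with free variables in $V$.

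If $a\cap\Delta_{\rm SN}$ is not dispersed, it therefore contains infinitely many terms with the same image under $\tau$. One of them lies in $\mathcal T(N)$ for an SN term $N$. Then all of them do, contradicting (2).

**(3)⇒(1).** Let $M$ be SN. The terms $t\in a$ with $M\rhd_kt$ for some $k$ have their free variables among those of $M$. By Lemma 8, they have bounded height and lie in $a\cap\Delta_{\rm SN}$. So there are finitely many of them. Since $k\le c|t|$, Lemma 4 shows that $M$ passes $a$.

**The least structure.** The sound tests include $\mathrm{Lin}$, so together they characterize SN.

Every finiteness structure contains the finite sets and is closed under subsets and finite unions. Hence any finiteness structure containing all SN supports contains $\mathfrak F_0$. This applies in particular to the one induced by the sound tests.

Conversely, let $X\notin\mathfrak F_0$. Enumerate the SN terms as $N_1,N_2,\dots$. Finite sums of SN terms are SN, so we can choose distinct elements
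$$t_n\in X\setminus\mathcal T(N_1+\dots+N_n).$$
The test $a=\{t_n:n\ge1\}$ satisfies (2), so it is sound. But $X\cap{\uparrow}a$ is infinite. Thus the induced structure is exactly $\mathfrak F_0$. ∎

## 6. Proof of Theorem C

We have $W_d=\Delta_{\pi_d}$, where $\pi_d(p[e])=\{(1,\dots,1)\}$ if $e$ is normal and $p$ has length less than $d$, and $\pi_d(p[e])=\{(0,\dots,0)\}$ otherwise.

Suppose $M$ passes $W_d$. By Proposition 6(1), we may use well-founded induction on the pairs $(p,S)$ reached by $\pi_d$-walks. We show that $S$ reduces to a $(d-n)$-normal term, where $n\le d$ is the length of $p$.

* If $S$ is not an hnf, reduce it to $H(S)$ and apply the induction hypothesis to each summand.
* If $S$ is an hnf and $n=d$, there is nothing to do.
* If $S$ is an hnf and $n<d$, apply the induction hypothesis to the summands of its arguments.

For the converse, define sets $G_d^r$ of simple terms, increasing in $r$. A term *lies in* such a set if all its summands belong to it. Put $G_d^0=\varnothing$, and let $S\in G_d^{r+1}$ when either

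* $S$ is an hnf, and $d=0$ or all its arguments lie in $G_{d-1}^r$; or
* $S$ is not an hnf, and $H(S)$ lies in $G_d^r$.

Let $G_d=\bigcup_rG_d^r$. Every $d$-normal term lies in $G_d$. The next two lemmas therefore finish the proof.

**Lemma 9.** If $M\to_\beta N$ and $N$ lies in $G_d$, then $M$ lies in $G_d$.

*Proof.* We use an auxiliary relation in the style of inductive proofs of standardization [K]. Define $\leadsto_k$ by the rules below, where $\leadsto$ is the union of the $\leadsto_k$.

* $x\leadsto_kx$ for every $k$.
* If $S\leadsto_kN$, then $\lambda x.S\leadsto_k\lambda x.N$.
* If $S\leadsto_kN$ and $Q\leadsto Q'$, then $SQ\leadsto_kNQ'$.
* **(exp)** If $P[Q/x]\leadsto_kN$, then $(\lambda x.P)Q\leadsto_{k+1}N$.

For sums, $\sum S_i\leadsto_k\sum N_i$ holds when $S_i\leadsto_kN_i$ for **every** $i$.

The relations increase with $k$, and the rules remain valid when $S$ or $P$ is a sum. The relation $\leadsto$ is reflexive and compatible with the constructors, so by (exp) it contains $\to_\beta$. Induction on derivations, as in Lemma 2, gives
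$$M\leadsto N,\quad Q\leadsto Q'\quad\Longrightarrow\quad M[Q/x]\leadsto N[Q'/x].\tag{2}$$

We prove that $S\in G_d$ whenever $S\leadsto_kN$ and $N$ lies in $G_d^r$. Use lexicographic induction on $(r,k)$, for all $d$ at once. The induction hypothesis extends to sums on the left, since each summand is related to a subsum on the right.

If $S=\lambda\vec x.y\vec R$, then $N=\lambda\vec x.y\vec R'$ with $R_i\leadsto R_i'$. Either $d=0$, or the $R_i'$ lie in $G_{d-1}^{r-1}$ and the induction hypothesis applies.

Otherwise $S$ has the form (1). If the derivation uses (exp) at the head redex, then $H(S)\leadsto_{k-1}N$. If it does not, then $N=\lambda\vec x.(\lambda y.P')Q'\vec R'$, with $P\leadsto P'$, $Q\leadsto Q'$ and $R_i\leadsto R_i'$. By (2),
$$H(S)\leadsto\lambda\vec x.P'[Q'/y]\vec R'=\sum_{U\in N}H(U),$$
and this term lies in $G_d^{r-1}$. In both cases the induction hypothesis puts $H(S)$ in $G_d$. Hence $S\in G_d$. ∎

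**Lemma 10.** A term lying in $G_d$ passes $W_d$.

*Proof.* Put $\mu_d(M)=\sup\{|t|+k:t\in W_d,\ M\rhd_kt\}$. We show by induction on $r$ that $\mu_0(S)$ and $\mu_d(S)$ are finite for $S\in G_d^r$. Lemma 4 then concludes.

If $S=e(\vec Q)$ is an hnf, Lemma 5(a) gives $\mu_0(S)=|e|$. For $d\geq1$ it gives $\mu_d(S)\le|e|+\sum_i\mu_{d-1}(Q_i)$.

Suppose $S$ has the form (1), and let $S\rhd_kt$ with $t$ a skeleton. By Lemma 5(b), either $H(S)\rhd_{k-1}t$, or $P\rhd_kt_0$ for the body $t_0$ of the head redex of $t$.

In the second case, $y$ occurs at most once in $t_0$. Replace that occurrence, if there is one, by the skeleton of a summand of $Q$. Lemma 2, followed by (app) and (abs), gives $H(S)\rhd_kt'$ for a skeleton $t'$ with $|t'|\ge|t|-2$. Therefore
$$\mu_0(S)\le\mu_0(H(S))+2.$$

An element of $W_d$ that is not a skeleton has a normal skeleton. For it, only the first alternative of Lemma 5(b) is possible. Hence
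$$\mu_d(S)\le\max\big(\mu_0(S),\ \mu_d(H(S))+1\big)<\infty.\qquad∎$$

## 7. Singleton tests

Passing all singleton tests means that $\mathcal T(M)$ belongs to Ehrhard's finiteness structure [E]. Passing all normal singletons means that every coefficient of the normal form of the Taylor expansion is a finite sum. The papers [E, PTV, V] give sufficient conditions for these properties. We give exact ones. Part (b) below is a support-level counterpart of the commutation theorem of [TAO].

Say that $S$ has *finite multiplicity at $e$* if only finitely many spine reductions from $S$ end in a term with skeleton $e$. By finite branching, this is equivalent to a bound on their lengths.

**Theorem D.**

(a) $M$ passes every singleton test if and only if every term reached by a walk from $M$ has finite multiplicity at every skeleton.

(b) $M$ passes $\{t\}$ for every normal $t$ if and only if every term reached from $M$ by a walk that descends only from hnfs has finite multiplicity at every normal skeleton.

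*Proof.* We prove (a). For (b), restrict throughout to normal resource terms and to descents from hnfs.

Passing all singletons is inherited by summands. By Lemmas 4 and 5(a), it is also inherited along moves:

* if $S\to_{\rm sp}S'\rhd_kt$, then $S\rhd_{k+1}t$;
* if $S$ descends to $U$ with label $(e,i)$ and $U\rhd_ku$, then $S\rhd_k(e,i)[u]$, and this resource term is normal when $e$ and $u$ are.

A spine reduction of length $k$ from $S$ to a term with skeleton $e$ gives $S\rhd_ke$. So if $S$ passes $\{e\}$, these lengths are bounded. This proves necessity.

For sufficiency, we show by induction on $t$ that $\{k:S\rhd_kt\}$ is bounded for every reachable $S$. Write $t=e(b_1,\dots,b_m)$. Iterating Lemma 5(a), each such $k$ has the form $k_0+\sum_uk_u$, where
$$S\to_{\rm sp}^{k_0}e(Q_1,\dots,Q_m)\qquad\text{and}\qquad Q_i\rhd_{k_u}u\ \text{ for }u\in b_i.$$
There are finitely many such spine reductions. For each of them, the summands of the $Q_i$ are reachable, so the induction hypothesis bounds the $k_u$. Lemma 4 concludes. ∎

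For example, let $\Theta$ be Turing's fixed-point combinator. The hnfs reached from $\Theta(\lambda x.(y+\lambda z.x))$ by spine reduction are the terms $\lambda z_1\dots z_n.y$, each reached once. This term therefore has a normalizable Taylor expansion. It is not head normalizable, by Proposition 6 and Theorem C, since it has an infinite spine reduction.
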